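# Exact Finite Solution of Impulse Control Problems for One-dimensional Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider impulse control of a regular one-dimensional diffusion with an upper semicontinuous intervention reward. We assume no concavity or smoothness, and the continuation region may have any number of components. We show that (1) for downward impulses, the value function is finite exactly when one explicit slope is finite, and it is then computed exactly on compact sets in finitely many steps; (2) for impulses in both directions with targets in a compact set, it is determined by a finite-dimensional convex program and a fixed number of optimal stopping problems; and (3) an optimal policy needs only finitely many continuation intervals, with a bound whose exponential rate is sharp. This removes the connectedness hypothesis from Egami's direct method and corrects its formula above the intervention threshold.

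**Key Words:** Stochastic impulse control, Diffusions, Optimal stopping, Concavity, Band policies.

**AMS Subject Classification:** Primary: 49N25. Secondary: 60G40, 93E20.

## 1. Introduction

This paper solves impulse control problems for one-dimensional diffusions without prescribing the shape of the optimal policy. A controller collects a running reward and may at any time move the process to a new position, for a reward that includes a fixed cost. The aim is to maximize the expected discounted total.

The classical framework is that of Bensoussan and Lions (1984). Explicit solutions have mostly been obtained under conditions that lead to one threshold and one target; see Alvarez (2004), Alvarez and Lempa (2008), Helmes et al. (2015), Christensen and Salminen (2017), and Liu and Zervos (2024). With impulses in both directions, Constantinides and Richard (1978) and Dai and Yao (2013) prove that a single band is optimal for Brownian motion with convex holding costs. Xu et al. (2019) show that a discontinuous set-up cost can make threshold policies suboptimal from some initial states. For those states they solve the problem within a subclass of policies, under a further condition. For singular control, Saarinen (2026) determines when a single barrier is optimal. In general, Christensen (2014) characterizes the value function as a minimal superharmonic function, and iterated optimal stopping reaches it in the limit.

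The closest work is Egami (2008), whose arXiv numbering we use. He applies the transformation of Dayanik and Karatzas (2003) to downward impulses. His main result, Proposition 3.4, assumes a connected continuation region $(0,b^*)$. It states that the transformed value function is a line of maximal slope on this interval, and that

$$v(x)=v(a^*)+K(x,a^*),\qquad x\ge b^*, \tag{1.1}$$

where $a^*$ is the optimal target from $b^*$ and $K$ is the intervention reward. Formula (1.1) can fail even under those hypotheses (Example 4.1).

We first extend the maximal-slope principle to every point of the state space, which gives a finite procedure for downward impulses. We then treat impulses in both directions, for which finitely many unknown scalars replace the single one in Egami's method. Finally, we show that finitely many intervals suffice for an optimal policy. We know of no earlier exact finite reduction, or bound on the number of intervals, for general rewards. Our use of strict supersolutions follows Ishii (1993) and Belak et al. (2017).

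Section 2 recalls the facts we need about optimal stopping. Section 3 solves the control problem, and Proposition 3.6 collects the main results. Section 4 contains examples, including those showing sharpness. Section 5 concludes.

## 2. Summary of Results on Optimal Stopping

Let $X^0$ be a regular diffusion on $(\ell,r)$ with
$$dX^0_t=\mu(X^0_t)\,dt+\sigma(X^0_t)\,dW_t .$$
The endpoint $r$ is inaccessible. The endpoint $\ell$ is either inaccessible, and then $\mathcal I=(\ell,r)$, or accessible and absorbing, and then $\mathcal I=[\ell,r)$. The discount rate $\alpha$ is positive; we also allow $\alpha=0$ if $X^0$ is absorbed almost surely. We set $e^{-\alpha\tau}=0$ on $\{\tau=\infty\}$ and write $\tau_y$ for the hitting time of $y$.

The fundamental solutions $\psi$ and $\varphi$ satisfy
$$\mathbb E^x[e^{-\alpha\tau_y}]=\begin{cases}\psi(x)/\psi(y),&x<y,\\ \varphi(x)/\varphi(y),&x>y.\end{cases}$$
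Both are continuous, $\psi$ is strictly increasing, $\varphi$ is positive and nonincreasing, and $\psi(\ell)=0$ if $\ell\in\mathcal I$. The ratio $F=\psi/\varphi$ maps $\mathcal I$ increasingly onto $(0,\infty)$ or $[0,\infty)$. The sum $h=\psi+\varphi$ tends to infinity at each inaccessible endpoint.

The *transform* of a function $\theta$ is $(\theta/\varphi)\circ F^{-1}$. We call $\theta$ *excessive* if its transform is finite, nonnegative and concave. We call it *harmonic* on an interval if its transform is affine there. We write $\partial\theta(x)$ for the right derivative of the transform at $F(x)$.

The following facts are standard; see Dayanik and Karatzas (2003) and Borodin and Salminen (2002).

**(E1)** If $\tau$ is the exit time from $(p,b)$, with $p,b\in\mathcal I$, then $H_{p,b}\theta(x)=\mathbb E^x[e^{-\alpha\tau}\theta(X^0_\tau)]$ is the harmonic function on $[p,b]$ that agrees with $\theta$ at $p$ and $b$. Thus a finite $\theta\ge0$ is excessive if and only if $\theta\ge H_{p,b}\theta$ for all such intervals. In that case $\mathbb E^x[e^{-\alpha\tau}\theta(X^0_\tau)]\le\theta(x)$ for every stopping time $\tau$.

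**(E2)** An excessive $\theta$ is continuous on $(\ell,r)$ and bounded by a multiple of $h$. Moreover, $\theta/\varphi$ is nondecreasing and $\theta/\psi$ is nonincreasing. Nonnegative constants are excessive, and the transform of $1$ is strictly concave if $\alpha>0$.

**(E3)** Replace an excessive function, on a subinterval, by a smaller nonnegative function with concave transform. If the two agree at those endpoints of the subinterval that lie in $(\ell,r)$, the result is excessive.

We write $\mathcal RG$ for the smallest excessive majorant of $G$. Computing it amounts to taking one concave majorant, which is how Dayanik and Karatzas solve the optimal stopping problem with reward $G$.

By (E2), if $\theta$ is excessive and $\theta\le m$ on $[x,x']$, then
$$\theta(x)-\theta(x')\le m\log\frac{\varphi(x)}{\varphi(x')},\qquad \theta(x')-\theta(x)\le m\log\frac{\psi(x')}{\psi(x)} . \tag{2.1}$$

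## 3. Impulse Control Problems and Their Solution

A policy $\nu$ consists of stopping times $T_1\le T_2\le\cdots$ and $\mathcal F_{T_i}$-measurable targets $\eta_i\in\mathcal I$. The $i$th impulse moves the process from its current position $\xi_i$ to $\eta_i$. Between impulses the process evolves as $X^0$. Several impulses may occur at one instant, and $T_i=\infty$ means that the $i$th is not given. Ruin occurs at the time $\zeta$ when the process is at $\ell$ and is not moved away at once. No impulses follow ruin.

The performance measure is
$$J^\nu(x)=\mathbb E^x\Big[\int_0^\zeta e^{-\alpha s}f(X_s)\,ds+e^{-\alpha\zeta}P+\sum_i e^{-\alpha T_i}K(\xi_i,\eta_i)\Big]. \tag{3.1}$$
Here $P\in\mathbb R$, and $f$ is continuous with
$$\bar g(x)=1+\mathbb E^x\int_0^{\tau_\ell}e^{-\alpha s}|f(X^0_s)|\,ds<\infty .$$
The reward $K:\mathcal I\times\mathcal I\to[-\infty,\infty)$ is upper semicontinuous and satisfies $K(x,x)<0$. The value $-\infty$ marks a forbidden impulse.

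A policy is admissible if the integral and the sum in (3.1) converge absolutely in mean, and $\mathbb E^x[e^{-\alpha T_n}\bar g(\eta_n)]$ is finite for every $n$ and tends to zero. The value function $v$ is the supremum of $J^\nu$ over admissible policies.

### 3.1 Supersolutions

Let $g$ be the payoff of the policy with no impulses. It is continuous on $\mathcal I$. Put
$$u=v-g,\qquad \bar K(x,y)=K(x,y)-g(x)+g(y),\qquad \mathcal M\theta(x)=\sup_y\{\bar K(x,y)+\theta(y)\}.$$
A *supersolution* is an excessive $\theta$ with $\mathcal M\theta\le\theta$. It has *margin* $c$ if $\mathcal M\theta+c\le\theta$.

The next lemma is a version of the characterizations in Egami (2008) and Christensen (2014). Its proof is in the Appendix.

**Lemma 3.1.** *If a supersolution exists, then $u$ is the smallest one. Otherwise $v=\infty$ on $(\ell,r)$.*

### 3.2 Characterization of the Value Function: Downward Case

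In this subsection and the next, $K(x,y)=-\infty$ for $y>x$. We also assume that, for some $x_0\in(\ell,r)$,
$$\bar K(x,y)\le0\quad\text{whenever }y\le x\le x_0. \tag{3.2}$$
This is automatic if $\ell$ is absorbing, because $\bar K$ is upper semicontinuous and $\bar K(\ell,\ell)<0$. Define
$$\beta^*=\sup_{y<x}\frac{\bar K(x,y)^+}{\psi(x)-\psi(y)} .$$

For $z\in(\ell,r)$, put $\psi_z=(\psi-F(z)\varphi)^+$. Let $\theta^z$ equal $\theta$ up to $z$, and equal $\theta(z)\varphi/\varphi(z)$ beyond $z$. The transform of $\theta^z+\beta\psi_z$ follows that of $\theta$ up to $F(z)$ and then continues as a line of slope $\beta$. Set
$$B(z,\theta)=\sup_{x>z,\ y<x}\frac{\big[\bar K(x,y)+\theta^z(y)-\theta^z(x)\big]^+}{\psi_z(x)-\psi_z(y)} . \tag{3.3}$$
This is the least $\beta\ge0$ for which $\theta^z+\beta\psi_z$ satisfies the supersolution inequality at every $x>z$. It depends only on the values of $\theta$ up to $z$.

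**Proposition 3.1.**

*(a) The value function is finite if and only if $\beta^*<\infty$. In that case $u\le\beta^*\psi$, with equality up to $x_0$. Equality holds up to $b$ whenever the supremum defining $\beta^*$ is attained at a pair $(x,y)=(b,a)$.*

*(b) If $\beta^*<\infty$, then $\partial u(z)=B(z,u)$ for every $z\in(\ell,r)$.*

The equality in (a) is Egami's maximal-slope line. Part (b) determines the slope at every other point.

*Proof.* (a) If $\beta^*<\infty$, then $\beta^*\psi$ is a supersolution, so $u\le\beta^*\psi$. Conversely, let $u$ be finite and suppose $\bar K(x,y)>0$. Then $x>x_0$. Since $u/\psi$ is nonincreasing,
$$\frac{\bar K(x,y)}{\psi(x)-\psi(y)}\le\frac{u(x)-u(y)}{\psi(x)-\psi(y)}\le\frac{u(x)}{\psi(x)}\le\frac{u(x_0)}{\psi(x_0)} .$$
Hence $\beta^*\le u(x_0)/\psi(x_0)<\infty$. Likewise $\beta^*\le u(b)/\psi(b)$ at a maximizing pair. The stated equalities follow from the monotonicity of $u/\psi$.

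(b) Let $\beta=\partial u(z)$ and $\Delta=u^z+\beta\psi_z-u$. This function vanishes up to $z$, and beyond $z$ its transform is nonnegative and convex. Therefore $\Delta/\psi_z$ is nondecreasing on $(z,r)$. Since $\psi_z$ is increasing there, $\Delta$ is nondecreasing. For $y<x$ we obtain
$$\bar K(x,y)\le u(x)-u(y)\le(u+\Delta)(x)-(u+\Delta)(y),$$
so $B(z,u)\le\beta$.

If the inequality were strict, $u^z+B(z,u)\psi_z$ would be a supersolution lying below $u$ just to the right of $z$. This contradicts Lemma 3.1. $\square$

### 3.3 Methodology to Find $v(x)$

Let $\beta^*<\infty$ and fix $L\in(x_0,r)$. By upper semicontinuity and $K(x,x)<0$, there is $\delta>0$ such that
$$\bar K(x,y)+\beta^*\psi(y)\Big(1-\frac{\varphi(x)}{\varphi(y)}\Big)\le0\qquad\text{if }x_0\le y\le x\le L,\ \ x-y\le\delta. \tag{3.4}$$
By (E2), every excessive $\theta\le\beta^*\psi$ then satisfies $\bar K(x,y)+\theta(y)\le\theta(x)$ for these pairs.

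Suppose that $u$ is known up to $z\in[x_0,L)$, and let $z'=\min(z+\delta,L)$.

1. Put $G(x)=\sup_{y\le z}\{\bar K(x,y)+u(y)\}$ for $x>z$. Let $\theta=u$ up to $z$. On $[z,r)$, let $\theta$ be the smallest nonnegative function with concave transform such that $\theta(z)\ge u(z)$ and $\theta\ge G$ on $(z,r)$.
2. Let $t=\inf\{s\in[z,z']:B(s,\theta)>\partial\theta(s)\}$, with $t=z'$ if this set is empty.
3. Return $\theta$ on $[z,t]$ and $\theta^t+B(t,\theta)\psi_t$ on $[t,z']$.

**Proposition 3.2.** *The function returned is $u$ on $[z,z']$. Starting from $u=\beta^*\psi$ up to $x_0$, we therefore obtain $v$ exactly up to $L$ in $\lceil(L-x_0)/\delta\rceil$ steps.*

*Proof.* The function $u$ satisfies the constraints of step 1. Hence $\theta\le u$ and $\theta(z)=u(z)$, and $\theta$ is excessive by (E3).

On $[z,z']$, let $\tilde u$ be the smallest majorant of $\theta$ with concave transform and $\tilde u(z')\ge u(z')$. Put $\tilde u=u$ elsewhere. Then $\tilde u\le u$, and $\tilde u$ is excessive by (E3).

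We check that $\bar K(x,y)+\tilde u(y)\le\tilde u(x)$. For $x\notin(z,z']$ this follows from $\tilde u\le u$. For $x\in(z,z']$ it follows from $\tilde u\ge G$ if $y\le z$, and from (3.4) if $y>z$. So $\tilde u=u$ by Lemma 3.1.

In the transformed space, $\tilde u$ is the concave hull of a continuous concave function and one point on or above its right end. Hence there is $t'\in[z,z']$ such that $u=\theta$ on $[z,t']$, while on $(t',z']$ the function $u$ is harmonic and strictly larger than $\theta$.

For $z\le s<t'$, Proposition 3.1(b) gives $B(s,\theta)=\partial\theta(s)$. Now let $t'<s\le z'$, and suppose that $B(s,\theta)\le\partial\theta(s)$. Then $\theta^s+\partial\theta(s)\psi_s$ is a supersolution: the inequalities at $x\le s$ are checked as for $\tilde u$, and those at $x>s$ follow from (3.3). This gives $u(s)\le\theta(s)$, a contradiction.

Thus $t=t'$. If $t<z'$, the slope on $[t,z']$ is $\partial u(t)=B(t,u)=B(t,\theta)$. $\square$

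**Remark 3.1.** After the reflection $x\mapsto-x$, the inventory model of Xu et al. (2019) satisfies (3.2), since ordering at a high inventory level only raises the expected holding cost. The method therefore gives the value of that model, in the formulation (3.1), at every initial level. It needs no subadditivity of the set-up cost.

### 3.4 Characterization of the Value Function: General Case

We now allow impulses in both directions. In this subsection we assume that
$$K(x,y)=-\infty\ \text{ for }y\notin Y,\qquad\text{where }Y\subset(\ell,r)\text{ is compact.} \tag{3.5}$$
Define
$$K^*(x)=\sup_y\bar K(x,y)^+,\qquad S_q=\max_{y_0,\dots,y_q\in Y}\ \sum_{i=1}^qK(y_{i-1},y_i).$$
The condition that $S_q<0$ for some $q$ says that long chains of instantaneous impulses lose money. It is the natural form of the fixed-cost assumption when impulses go both ways.

**Proposition 3.3.** *Let $\alpha>0$. A supersolution with positive margin exists if and only if $K^*/h$ is bounded and $S_q<0$ for some $q$. If $K^*/h$ is unbounded or $\sup_qS_q=\infty$, then $v=\infty$ on $(\ell,r)$.*

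*Proof.* Let $w$ be a supersolution with margin $c\ge0$. Then $K^*\le w$, so $K^*/h$ is bounded. Summing along a chain gives
$$S_q\le\max_Y(w+g)-\min_Y(w+g)-qc .$$
This proves necessity and, with Lemma 3.1, the last assertion.

For sufficiency, we first build a potential from chains, as in Rockafellar (1966). On $Y\times Y$, write $K$ as a decreasing limit of finite continuous functions. By compactness, one of them, say $K'$, and some $c>0$ have the property that $K'+3c$ has negative sum along every chain of $q$ steps.

For $x\in Y$, let $\chi(x)+g(x)$ be the largest sum of $K'+3c$ along a chain in $Y$ that starts at $x$ and has fewer than $q$ steps. The empty chain is allowed. Then $\chi$ is continuous and
$$\bar K(x,y)+\chi(y)+3c\le\chi(x),\qquad x,y\in Y.$$
Consequently $G=\mathcal M\chi+2c$ is upper semicontinuous on $\mathcal I$, is bounded above by a multiple of $h$, and satisfies $G<\chi$ on $Y$.

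Fix $y\in Y$. A supporting line at $F(y)$ to the strictly concave transform of $1$ gives a function $h_y=a\psi+b\varphi$ with $a,b>0$, $h_y(y)=1$, and $h_y>1$ elsewhere. Outside any neighborhood of $y$, the function $h_y-1$ dominates a positive multiple of $h$. Near $y$ we have $G<\chi(y)$. Thus, for large $A_y$,
$$w_y=\chi(y)+A_y(h_y-1)\ge G\quad\text{on }\mathcal I.$$

Also $w_y<\chi+c$ on a neighborhood of $y$ in $Y$. Choose finitely many $y_j$ whose neighborhoods cover $Y$, and put $w=C+\min_jw_{y_j}$. For large $C$, each $C+w_{y_j}$ is excessive, and hence so is $w$. Finally,
$$\mathcal Mw+c\le C+\mathcal M\chi+2c=C+G\le w.\qquad\square$$

The sequence $S_q$ is subadditive. So for $\alpha>0$, the proposition decides finiteness except when $S_q/q\to0$.

Now let $\alpha\ge0$, and let $w$ be a supersolution with margin $c>0$. Put $Z=[\min Y,\max Y]$ and choose $m>0$ with $w\le m$ on $Z$. Set
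$$n=\Big\lceil\frac{8m}{c}\log\frac{F(\max Y)}{F(\min Y)}\Big\rceil,\qquad k=\Big\lceil\frac{2m}c\Big\rceil+1 .$$
Take a grid $\min Y=z_0<\dots<z_n=\max Y$ on which $\log F$ is equally spaced.

For $\gamma\in\prod_{j=0}^n[0,w(z_j)]$, let $\theta^\gamma_0$ be the smallest excessive function with $\theta^\gamma_0(z_j)\ge\gamma_j$ for all $j$. Its transform is a polygon. Define
$$\theta^\gamma_{i+1}=\mathcal R\max(\theta_i^\gamma,\mathcal M\theta_i^\gamma),\qquad \mathcal G=\{\gamma:\theta^\gamma_k(z_j)\le\gamma_j\text{ for all }j\}.$$

**Proposition 3.4.** *The set $\mathcal G$ is convex and has a least element $\gamma^*$, which is therefore the unique minimizer of $\sum_j\gamma_j$ over $\mathcal G$. On all of $\mathcal I$,*
$$v=g+\theta_k^{\gamma^*}.$$

*Proof.* The operators $\mathcal R$ and $\mathcal M$ are monotone and convex. Hence $\theta^\gamma_k(z_j)$ is convex in $\gamma$, and $\mathcal G$ is convex.

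We claim that $\theta_k^\gamma$ is a supersolution for every $\gamma\in\mathcal G$. Drop the superscript. We have $\theta_0\le\dots\le\theta_k\le w$, and all the $\theta_i$ equal $\gamma$ on the grid. By (2.1), each of these functions, and $w$, oscillates by at most $c/8$ on $Z_j=[z_{j-1},z_j]$. Thus, with $d_j=w(z_j)-\gamma_j\in[0,m]$,
$$|w-\theta_i-d_j|\le c/4\quad\text{on }Z_j. \tag{3.6}$$

Say that $Z_j$ *changes at stage $i$* if $\theta_i\not\equiv\theta_{i-1}$ on $Z_j$. Suppose that $Z_j$ changes at stage $i+1$, where $1\le i<k$. Then $\mathcal M\theta_i(e)>\theta_i(e)$ for some $e\in Z_j$. Otherwise, replacing $\theta_{i+1}$ by $\theta_i$ on $Z_j$ would give, by (E3), a smaller excessive majorant of $\max(\theta_i,\mathcal M\theta_i)$.

Hence there is $y\in Y$ with
$$\bar K(e,y)+\theta_i(y)>\theta_i(e)\ge\mathcal M\theta_{i-1}(e)\ge\bar K(e,y)+\theta_{i-1}(y).$$
So the interval $Z_{j'}$ containing $y$ changes at stage $i$. The first inequality and the margin of $w$ give
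$$(w-\theta_i)(e)>c+(w-\theta_i)(y).$$
By (3.6), $d_j>d_{j'}+c/2$.

If some interval changed at stage $k$, repeating this argument would give $d_j>(k-1)c/2\ge m$, which is impossible. Therefore $\theta_k=\theta_{k-1}$ on $Y$, and $\mathcal M\theta_k=\mathcal M\theta_{k-1}\le\theta_k$. This proves the claim.

By Lemma 3.1, every $\gamma\in\mathcal G$ satisfies $\theta^\gamma_k\ge u$, and so $\gamma_j\ge u(z_j)$. For $\gamma^*_j=u(z_j)$, induction gives $\theta^{\gamma^*}_i\le u$ for all $i$. Thus $\gamma^*\in\mathcal G$ and $\theta^{\gamma^*}_k=u$. $\square$

When $Y$ is a single point, $n=0$. The proposition then reduces to a scalar fixed-point problem of the kind used by Egami for a fixed target.

### 3.5 Characterization of the Intervention Times

Suppose that $v$ is finite and that, for every compact $C\subset\mathcal I$,
$$\{y:\bar K(x,y)+u(y)\ge-1\text{ for some }x\in C\}\ \text{ is relatively compact in }\mathcal I. \tag{3.7}$$
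This holds under (3.5). It also holds for downward impulses when $\ell$ is absorbing. The following lemma is proved in the Appendix.

**Lemma 3.2.** *The function $u$ is continuous and the set $\Gamma=\{u=\mathcal Mu\}$ is closed. Each $e\in\Gamma$ has a target $y(e)$ with $u(e)=\bar K(e,y(e))+u(y(e))$. The function $u$ is harmonic on each component of $(\ell,r)\setminus\Gamma$, and $u(\ell)=0$ if $\ell\in\mathcal I\setminus\Gamma$.*

Partition $\mathcal I$ into *cells*: the components of $(\ell,r)\setminus\Gamma$, and the remaining single points. Every cell has two *ends*, which for a single point are two copies of that point. An end is *active* if it belongs to $\Gamma$.

Let $\nu^*$ be the policy that waits until the process is in $\Gamma$ and then moves it from $e$ to $y(e)$. The cells *reached from $x$* form the smallest family that contains the cell of $x$ and, for each active end $e$ of one of its members, the cell of $y(e)$. Started at $x$, the policy $\nu^*$ uses only these cells.

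**Proposition 3.5.** *Fix $x$, and suppose that the following hold for the cells reached from $x$.*

*(i) The targets of their active ends lie in a compact interval $Z=[z_-,z_+]\subset\mathcal I$.*

*(ii) There are $c>0$ and an excessive $w\ge u$, continuous on $Z$, such that $\bar K(e,y(e))+w(y(e))+c\le w(e)$ at every active end $e$.*

*(iii) $u/h\to0$ at every inaccessible end.*

*Put $m=\max_Zw$ and $\Lambda=\log(\varphi(z_-)/\varphi(z_+))$. Then $\nu^*$ is optimal at $x$, and the number of cells reached is at most*
$$N=\Big(17+\frac{3\Lambda m}{c}\Big)\,2^{m/c}. \tag{3.8}$$

*Proof.* Let $d=w-u\ge0$. At every active end,
$$d(y(e))\le d(e)-c. \tag{3.9}$$
We count the cells with the weight $\Phi=2^{d/c}$, in the manner of Kraft's inequality. On $Z$ we have $1\le\Phi\le2^{m/c}$.

*Variation of the weight.* By (2.1), the total decrease of each of $w$ and $u$ over $Z$ is at most $m\Lambda$. With $\lambda=(\log2)/c$, it follows that
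$$\operatorname{Var}_Z(2^{w/c})\le2^{m/c}(1+2\lambda m\Lambda),\qquad \operatorname{Var}_Z(2^{-u/c})\le1+2\lambda m\Lambda .$$
Since $\Phi$ is the product of these two functions and $4\log2<3$,
$$\operatorname{Var}_Z\Phi\le(2+3\Lambda m/c)\,2^{m/c}. \tag{3.10}$$

*Counting.* Call a reached cell *outer* if it contains $x$ or if its closure is not contained in $Z$. Call the others *inner*. An outer cell contains $x$, $z_-$ or $z_+$, so there are at most three.

List the inner cells in the order in which a breadth-first search from $x$ finds them, and consider the first $M$. The $i$th is found through a target $y_i=y(e_i)$, where $e_i$ is an end of an outer cell or of an earlier inner cell. We count ends separately for each cell, so the $e_i$ are distinct.

At most six of the $e_i$ belong to outer cells, and for these $\Phi(y_i)\le2^{m/c}$. For the others, (3.9) gives $2\Phi(y_i)\le\Phi(e_i)$. If the $i$th cell has ends $p_i$ and $b_i$, then
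$$\Phi(p_i)+\Phi(b_i)\le2\Phi(y_i)+\operatorname{Var}_{[p_i,b_i]}\Phi .$$
Summing over $i$, we obtain
$$\sum_{i=1}^M\big(\Phi(p_i)+\Phi(b_i)\big)\le12\cdot2^{m/c}+\sum_{e_i\text{ an inner end}}\Phi(e_i)+\operatorname{Var}_Z\Phi .$$

The sum on the right cancels at most $M$ of the $2M$ terms on the left, and every remaining term is at least $1$. Hence $M\le12\cdot2^{m/c}+\operatorname{Var}_Z\Phi$. Adding the outer cells and using (3.10) gives (3.8).

*Optimality.* Let $y$ lie in a reached cell, and let $\tau$ be the time at which $X^0$ first enters $\Gamma$. Then
$$u(y)=\mathbb E^y[e^{-\alpha\tau}u(X^0_\tau)].$$
Indeed, apply (E1) and Lemma 3.2 on compact subintervals that exhaust the cell. An inaccessible end contributes nothing in the limit, by (iii). An inactive end $\ell\in\mathcal I$ contributes nothing because $u(\ell)=0$.

Since $w$ is excessive, we also have $d(y)\ge\mathbb E^y[e^{-\alpha\tau}d(X^0_\tau)]$. Iterating these two relations under $\nu^*$, and using (3.9), gives
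$$u(x)=\mathbb E^x\Big[\sum_{i\le j}e^{-\alpha T_i}\bar K(\xi_i,\eta_i)+e^{-\alpha T_j}u(\eta_j)\Big],\qquad c\,\mathbb E^x\sum_{i\le j}e^{-\alpha T_i}\le d(x).$$
The pairs $(\xi_i,\eta_i)$ take only finitely many values. So $\nu^*$ is admissible, and letting $j\to\infty$ in the first identity gives $J^{\nu^*}(x)=v(x)$ by (6.1) below. $\square$

We can now state the main result.

**Proposition 3.6.**

*(a) Let impulses be downward and let $\ell$ be absorbing. Then $v$ is finite if and only if $\beta^*<\infty$. In that case Section 3.3 gives $v$ exactly on every compact set in finitely many steps. From each $x$ there is an optimal policy with finitely many cells, unless $x$ lies in a cell $(p,r)$ on which $\partial u>0$.*

*(b) Let $\alpha>0$, assume (3.5), and suppose that $S_q<0$ for some $q$. Then $v$ is finite if and only if $K^*/h$ is bounded, and in that case $v=g+\theta_k^{\gamma^*}$. If moreover $K^*/h\to0$ at the inaccessible endpoints, then from each $x$ there is an optimal policy with at most $N$ cells. Here $N$ is given by (3.8), with $Z$, $w$ and $c$ as in Section 3.4.*

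*For $\alpha=0$, the formula for $v$ and the last assertion of (b) hold whenever (3.5) holds and a supersolution with positive margin exists.*

*Proof.* (a) Only the last assertion remains. Let $b$ be the largest active end of the cell of $x$, or $b=\ell$ if there is none. Since impulses are downward, all other reached cells lie in $Z=[\ell,b]$.

Take $w=(\beta^*+1)\psi$. The upper semicontinuous function $\bar K(e,y)+w(y)-w(e)$ is negative on the compact set $\{\ell\le y\le e\le b\}$, so (ii) holds for some $c>0$. Condition (iii) can fail only in the excluded case. Apply Proposition 3.5.

(b) In view of Propositions 3.3–3.5, it remains to check (iii). The function $\mathcal R\mathcal Mu\le u$ is a supersolution, so it equals $u$. For every $\varepsilon>0$ there is a constant $C_\varepsilon\ge0$ with $\mathcal Mu\le\varepsilon h+C_\varepsilon$. The right side is excessive, so $u\le\varepsilon h+C_\varepsilon$. Hence $u/h\to0$ at the inaccessible endpoints. $\square$

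**Remark 3.2.** Suppose, in Proposition 3.5, that the allowed pairs form a product set on which $K$ is supermodular:
$$K(x,y)+K(x',y')\ge K(x,y')+K(x',y)\qquad(x<x',\ y<y').$$
Take $y(e)$ to be the largest optimal target. Then $y(\cdot)$ is nondecreasing, by the argument of Topkis (1978): if $e<e'$ and $y(e)>y(e')$, the displayed inequality makes $y(e)$ optimal for $e'$ too.

It follows that the process never returns to a cell it has left. Indeed, on a cycle of distinct cells the successor map would be an order-preserving permutation, and hence the identity. The process therefore eventually remains in a single cell.

## 4. Examples

**Example 4.1 (failure of (1.1)).** Let $X^0$ be Brownian motion absorbed at $0$, with $\alpha=0$, $f=0$ and $P=0$. Then $\psi(x)=x$ and $\varphi=1$. Take $K(x,y)=\sqrt{x-y}-1$ for $y\le x$. Since
$$\sqrt t-1=\tfrac t4-\tfrac14(\sqrt t-2)^2,$$
we have $\beta^*=1/4$, attained at every pair with $x-y=4$. Proposition 3.1 gives $v(x)=x/4$, and $\Gamma=[4,\infty)$.

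The continuation region is connected and $K(\cdot,y)$ is concave with limiting slope zero, so Egami's hypotheses hold. Yet for any maximizing pair $(a^*,b^*)$ and any $x>b^*$,
$$v(a^*)+K(x,a^*)=\tfrac x4-\tfrac14\big(\sqrt{x-a^*}-2\big)^2<v(x).$$
Simultaneous impulses play no role here. The policy that moves the process from $x+4$ to $x$ at each visit already earns $x/4$.

The finiteness test of Egami's Proposition 3.3 asks for a finite limiting slope for each fixed target, and this is not sufficient. For the same diffusion, $K(x,y)=y(x-y)-1$ passes the test, but $\beta^*=\infty$.

**Example 4.2 (sharpness of (3.8)).** Take any $X^0$ with $\ell$ absorbing, and let $f=0$ and $P=0$. Fix $x_1\in(\ell,r)$, an integer $D\ge2$ and a small $\varepsilon>0$. Normalize $\psi$ so that $\psi(x_1)=D+1$.

For each level $j=1,\dots,D$, choose $2^{D-j}$ disjoint closed intervals in $\{j<\psi<j+\varepsilon\}$. Let $E$ be the set of all their endpoints. For $j\ge2$, let $y(\cdot)$ map the endpoints of level $j$ bijectively onto the midpoints of the intervals of level $j-1$. Let it map the endpoints of level $1$ to the point where $\psi=\varepsilon$.

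Choose an excessive $U<\varepsilon$ with $U(\ell)=0$ whose transform is piecewise linear, is eventually constant, and has kinks exactly at $F(E)$. Set
$$K(e,y(e))=U(e)-U(y(e))\qquad(e\in E),$$
and $K=-\infty$ elsewhere.

Then $U$ is a supersolution. The policy that intervenes at every visit to $E$ makes finitely many impulses on average, because each impulse from level $1$ is followed by ruin with probability bounded below. This policy earns $U$, so $u=U$.

Waiting for a positive time at a kink causes a strict loss, by the Itô–Tanaka formula. Hence every optimal policy that starts in the top interval intervenes at each point of $E$ with positive probability. It needs at least $2^D-1$ cells.

On the other hand, $w=\psi$ has margin $c=1-2\varepsilon$, and $m\le D-1+\varepsilon$ on the convex hull of the targets. For small $\varepsilon$, at least $2^{m/c}$ cells are therefore needed. The constant $\Lambda$ is at most $\log(\varphi(\ell)/\varphi(x_1))$, independently of $D$.

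Thus the exponential rate in (3.8) is sharp for every such diffusion. When $\alpha=0$ we have $\Lambda=0$, and (3.8) is sharp up to the factor $17$.

**Example 4.3 (two hypotheses that cannot be dropped).** Let $X^0$ be Brownian motion on $\mathbb R$ and let $\alpha=1/2$.

(a) *Noncompact targets.* Let $f=0$ and $\rho=1/\cosh(1/2)$. Set $K(j,j+\frac12)=1-\rho$ for $j\in\mathbb Z$, and $K=-\infty$ elsewhere. Let $U$ equal $1$ at the integers and be harmonic between them. Then $U$ is a supersolution, and intervening at every visit to an integer earns $U$. So $u=U$, and $2U$ has margin $1-\rho$. Because $U$ has a kink at each integer, every optimal policy started at $0$ uses all nonnegative integers as intervention points. No policy with finitely many cells is optimal.

(b) *Free chains.* Let $f(x)=-\min(x^2,1)$ and $Y=[-2,2]$. For $y\in Y$, set $K(x,y)=0$ if $1\le|x-y|\le2$, and $K(x,y)=-1$ otherwise. Then $K(x,x)=-1$, but $S_q=0$ for all $q$. The process can be returned from $\pm\varepsilon$ to $0$ at no cost by way of $3/2$, so $v(0)=0$. Every admissible policy has a negative payoff, so none is optimal.

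**Example 4.4 (cash management without convexity).** Let $X^0$ be Brownian motion with drift $\mu$ and volatility $\sigma$ on $\mathbb R$, and let $\alpha>0$. With $c_\pm,k_\pm>0$, take
$$K(x,y)=\begin{cases}-c_+-k_+(y-x),&y>x,\\-c_--k_-(x-y),&y<x,\end{cases}$$
and $K(x,x)=-\min(c_+,c_-)$. Let $f$ be any continuous function of polynomial growth such that
$$f(x)-\alpha K(x,0)\to-\infty\quad\text{as }|x|\to\infty. \tag{4.1}$$
Dai and Yao (2013) treat concave $f$. Targets are not restricted here.

The function $w=\alpha^{-1}\sup f-g$ is a supersolution with margin $\min(c_+,c_-)$, and $w/h\to0$ at $\pm\infty$. Also $\bar K(x,y)+w(y)\to-\infty$ as $|y|\to\infty$, locally uniformly in $x$. Hence (3.7) holds.

Let $y=y(e)$ be an optimal target. Then $y\ne e$. Also $y\notin\Gamma$, because $K(x,z)>K(x,y)+K(y,z)$ for all $x,y,z$. Near $y$, therefore, $v$ is twice differentiable and
$$\tfrac12\sigma^2v''+\mu v'-\alpha v+f=0 .$$
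Since $y$ maximizes $K(e,\cdot)+v$, we have $|v'(y)|\le\max(k_+,k_-)$ and $v''(y)\le0$. Using $v(y)\ge K(y,0)+v(0)$, we get
$$f(y)-\alpha K(y,0)\ge\alpha v(0)-|\mu|\max(k_+,k_-).$$

By (4.1), all optimal targets lie in one compact interval. Proposition 3.5 now gives, from each initial state, an optimal policy with finitely many cells. Restricting targets to that interval does not change $v$, so Proposition 3.4 computes it. If $c_+=c_-$, then $K$ is supermodular, and by Remark 3.2 the optimally controlled process eventually remains in a single band.

## 5. Conclusions

The direct method does not need a connected continuation region. For downward impulses, one formula gives the slope of the transformed value function everywhere, and it leads to a finite procedure. For impulses in both directions, the numbers of unknown scalars and of stopping problems grow linearly in $m/c$ for a fixed range of targets. The number of intervals in an optimal policy can grow like $2^{m/c}$, and no faster than (3.8).

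Some cases remain open. Proposition 3.4 does not cover two-sided problems whose targets accumulate at an absorbing endpoint. Proposition 3.3 does not decide finiteness when $S_q/q\to0$. For $\alpha>0$, our upper and lower bounds on the number of cells differ by a factor of order $m/c$.

## 6. Appendix

### 6.1 Proof of Lemma 3.1

Let $\nu$ be admissible, and let $\nu_n$ follow $\nu$ through its $n$th impulse and then stop intervening. By the strong Markov property, the $n$th impulse replaces the future payoff $g(\xi_n)$ by $K(\xi_n,\eta_n)+g(\eta_n)$. Admissibility gives $J^{\nu_n}(x)\to J^\nu(x)$. Hence
$$J^\nu(x)=g(x)+\lim_{n\to\infty}\mathbb E^x\sum_{i\le n}e^{-\alpha T_i}\bar K(\xi_i,\eta_i). \tag{6.1}$$

If $\theta$ is a supersolution, put $T_0=0$ and $\eta_0=x$. By (E1),
$$\mathbb E^x\big[e^{-\alpha T_i}(\bar K(\xi_i,\eta_i)+\theta(\eta_i))\big]\le\mathbb E^x\big[e^{-\alpha T_i}\theta(\xi_i)\big]\le\mathbb E^x\big[e^{-\alpha T_{i-1}}\theta(\eta_{i-1})\big].$$
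Summing over $i$ and using (6.1) gives $u\le\theta$.

Now consider the policies obtained from the policy with no impulses by finitely many applications of two operations:

- give an allowed impulse to a fixed target, and then follow a policy already constructed;
- wait until the exit from a compact interval, and then follow one of two policies already constructed, according to the exit point.

These policies are admissible. Let $u_*\le u$ be the supremum of $J^\nu-g$ over them. By construction,
$$u_*\ge0,\qquad u_*\ge\mathcal Mu_*,\qquad u_*\ge H_{p,b}u_* .$$

If $u_*$ is finite at one point of $(\ell,r)$, the last inequality makes it finite everywhere. It is then a supersolution, so $u\le u_*$. Thus $u=u_*$ is the smallest supersolution. Otherwise $u=\infty$ on $(\ell,r)$, and no supersolution exists. $\square$

### 6.2 Proof of Lemma 3.2

Let $\bar u$ be the continuous function on $\mathcal I$ that equals $u$ on $(\ell,r)$. By concavity, $\bar u\ge u$. By (3.7) and the upper semicontinuity of $\bar K$, the function $\max(\mathcal M\bar u,-1)$ is upper semicontinuous, and the supremum in $\mathcal M\bar u$ is attained wherever it exceeds $-1$.

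Suppose that $\ell\in\mathcal I$ and $\bar u(\ell)>u(\ell)$. Then
$$\mathcal M\bar u(\ell)\le\max\{u(\ell),\ \bar K(\ell,\ell)+\bar u(\ell)\}<\bar u(\ell).$$
Choose $a$ with $\max\{u(\ell),\mathcal M\bar u(\ell)\}<a<\bar u(\ell)$. For $b$ close to $\ell$, the harmonic function with values $a$ at $\ell$ and $u(b)$ at $b$ exceeds $\mathcal M\bar u$ on $[\ell,b]$. Substituting it for $u$ on $(\ell,b]$ gives a smaller supersolution, contrary to Lemma 3.1.

Hence $u=\bar u$. It follows that $\Gamma$ is closed and that optimal targets exist on $\Gamma$.

If $x\in(\ell,r)\setminus\Gamma$, then $H_{p,b}u>\mathcal Mu$ on a sufficiently small interval $[p,b]$ around $x$. By (E3), substituting $H_{p,b}u$ for $u$ there gives a supersolution. Minimality forces $u=H_{p,b}u$. So the transform of $u$ is locally affine off $\Gamma$, and hence affine on each component.

Finally, if $\ell\in\mathcal I$, lowering $u(\ell)$ to $\max(0,\mathcal Mu(\ell))$ gives a supersolution. Thus $u(\ell)=0$ unless $\ell\in\Gamma$. $\square$
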